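\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\cO{\mathcal{O}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Minimal exponents and mean polar quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier's inequality, proved by Dirks and Musta\c{t}\u{a}, bounds the minimal exponent of an isolated hypersurface singularity from below using the largest polar quotients of its general linear sections. We show that, up to a term of lower order, the largest polar quotients can be replaced by the mean ones, $m_i=\mu^{(i)}/\mu^{(i-1)}$. Precisely, every isolated singularity satisfies $\widetilde{\alpha}_P(f)\geq\sum_i(1+\sqrt{m_i})^{-2}$. This analogue of the Demailly--Pham inequality is asymptotically sharp, uniformly in the dimension. We deduce it from a weak form of the Milnor--Orlik formula that needs no homogeneity assumption. The proof uses no Hodge theory: it confines the vanishing cycles by a gradient flow and extracts formal polydiscs from them. The same method gives an integrability criterion for lower bounds on the minimal exponent.
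\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex algebraic variety $X$ of dimension $n$, a function $f\in\cO_X(X)$, and an isolated singular point $P$ of the hypersurface defined by $f$. The \emph{minimal exponent}, or \emph{Arnold exponent}, $\widetilde{\alpha}_P(f)$ governs the decay of integrals of holomorphic forms over the vanishing cycles at $P$. It agrees with the log canonical threshold of $f$ whenever it is at most $1$. Above $1$ it is harder to estimate, since it is no longer an integrability index of $f$.

We are concerned with lower bounds in terms of polar invariants. For $1\leq i\leq n$, let $\mu^{(i)}$ be the Milnor number of the restriction of $f$ to a general smooth $i$-dimensional subvariety through $P$, and let $\theta_i$ be the gradient \L ojasiewicz exponent of this restriction. We set $\mu^{(0)}=1$ and
$$m_i=\mu^{(i)}/\mu^{(i-1)}.$$
By \cite{Tei77}, $\theta_i$ is the largest polar quotient of the restriction, while $m_i$ is the mean of its polar quotients, weighted by the multiplicities of the branches of the polar curve. In particular, $m_i\leq\theta_i$. Building on \cite{Loeser} and \cite{EM}, Dirks and Musta\c{t}\u{a} \cite{DM} proved the inequality
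\begin{equation}\label{eq_Teissier}
\widetilde{\alpha}_P(f)\geq\sum_{i=1}^n\frac{1}{1+\theta_i},
\end{equation}
conjectured by Teissier in \cite{Tei80}. A single branch of a polar curve can make $\theta_i$ very large while hardly affecting $m_i$ or the minimal exponent. One would therefore like to know whether
\begin{equation}\label{eq_sharp}
\widetilde{\alpha}_P(f)\geq\sum_{i=1}^n\frac{1}{1+m_i}.
\end{equation}
This is an equality for $f=x_1^{a_1}+\ldots+x_n^{a_n}$. It would be the counterpart for minimal exponents of the inequalities of de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM} and Demailly--Pham \cite{DP} for log canonical thresholds of ideals. We do not prove (\ref{eq_sharp}) itself. Our main result establishes it up to a term of lower order in each denominator, with no condition on the singularity.

\begin{thm}\label{thm_main}
If $f$ has an isolated singularity at $P$, then
$$\widetilde{\alpha}_P(f)\geq\sum_{i=1}^n\frac{1}{(1+\sqrt{m_i})^2}.$$
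\end{thm}

Since all $m_i$ are at least ${\rm mult}_P(f)-1$, the loss tends to zero with growing multiplicity, at a rate independent of the dimension.

\begin{cor}\label{cor_main}
If $f$ has an isolated singularity of multiplicity $d$ at $P$, then
$$\widetilde{\alpha}_P(f)\geq\Big(1-\frac{2}{\sqrt{d}}\Big)\sum_{i=1}^n\frac{1}{1+m_i}.$$
\end{cor}

Let us compare with earlier work. Write $J_f$ for the Jacobian ideal and $\frm_P$ for the ideal of $P$. Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite[Theorem~1.2]{CKM} showed that $\widetilde{\alpha}_P(f)\geq\lct_P\big((f)+J_f^2\big)$. Applying \cite{DP} to $J_f$ then gives
\begin{equation}\label{eq_half}
\widetilde{\alpha}_P(f)\geq\sum_{i=1}^n\frac{1}{2m_i},
\end{equation}
which misses (\ref{eq_sharp}) by a factor close to $2$ when the $m_i$ are large. In Example~\ref{eg_main}, Theorem~\ref{thm_main} is asymptotically an equality, whereas (\ref{eq_Teissier}) is off by a factor close to $n/2$. A bound of the shape predicted by (\ref{eq_sharp}) is known for a different invariant: Musta\c{t}\u{a} \cite{Mus} observed that $\lct_P(\frm_PJ_f)\geq n/(1+\mu^{1/n})$, where $\mu=\mu^{(n)}$. A related conjecture for $F$-pure thresholds is due to Svoray \cite[Conjecture~1.2]{Svoray}.

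The proof of (\ref{eq_Teissier}) relies on deformations with constant Milnor number, and it is the largest polar quotient that controls these. We take instead the weighted homogeneous case as a model. If $f$ has degree $1$ for weights $w_1,\ldots,w_n$, then $\widetilde{\alpha}_P(f)=\sum_iw_i$ and $\mu=\prod_i(1-w_i)/w_i$, the latter by \cite{MO}. Theorem~\ref{thm_main} follows from the next statement, which gives a substitute for the weights in general.

\begin{thm}\label{thm_weights}
If $f$ has an isolated singularity at $P$, then there are real numbers $\frac{1}{2}\geq w_1\geq\ldots\geq w_n>0$ such that $w_1+\ldots+w_n\leq\widetilde{\alpha}_P(f)$ and
\begin{equation}\label{eq_weights}
\mu^{(j)}\geq\prod_{i=k}^j\frac{1-w_k}{w_i}\quad\text{for all}\quad 1\leq k\leq j\leq n.
\end{equation}
\end{thm}

Here is how the $w_i$ arise. We use thimbles that are swept out by gradient lines and end on the fiber $f=t$. For all $s\in(0,1)$ at once, each of their points lies within distance $t^s$ of the set where $|\nabla f|\leq t^{1-s}$. A large period forces this region to contain a curved polydisc of large volume, whose radii are the $t^{w_i}$. For each $s$ we get a nearby polydisc on which the gradient is small, and counting monomials bounds the Milnor numbers from below. Estimating lengths of gradient lines in this way goes back to \L ojasiewicz \cite{Loj}. The counting argument is a variant of the reduction to monomial ideals in \cite{dFEM}, and is also close to the determinant method of \cite{BP}.

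The construction has an analytic consequence as well. For a polynomial $f$ on $\C^n$, put
$$M_f(x)=\sup_{0<r\leq 1}\ r\cdot\min_{|p-x|\leq r}|\nabla f(p)|.$$

\begin{thm}\label{thm_integrability}
Let $f\in\C[x_1,\ldots,x_n]$ have an isolated singularity at $0$, and let $c>0$. If $(|f|+M_f)^{-2c}$ is integrable near $0$, then $\widetilde{\alpha}_0(f)\geq c$.
\end{thm}

For isolated singularities this strengthens the bound in \cite{CKM}. It gives the exact value of the minimal exponent for all diagonal polynomials, in any dimension.

Section~2 recalls the description of the minimal exponent by periods. In Section~3 we introduce formal polydiscs and relate them to Milnor numbers, and in Section~4 we produce such polydiscs from vanishing cycles. Theorems~\ref{thm_weights} and \ref{thm_main} are proved in Section~5, and Theorem~\ref{thm_integrability} in Section~6.

\section{Vanishing cycles and minimal exponents}

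The $\mu^{(i)}$ are the mixed multiplicities of $\frm_P$ and $J_f$ by \cite{Tei73}. Like the minimal exponent, they only depend on the germ of $f$ up to analytic changes of coordinates. They satisfy
\begin{equation}\label{eq_convex}
1\leq{\rm mult}_P(f)-1=m_1\leq m_2\leq\ldots\leq m_n,
\end{equation}
see \cite{TeiM} and \cite{RS}. By finite determinacy \cite[Corollary~I.2.24]{GLS}, we assume from now on that $f\in\C[x_1,\ldots,x_n]$ and $P=0$. We write $\alpha=\widetilde{\alpha}_0(f)$ and $dx=dx_1\wedge\ldots\wedge dx_n$.

Let $B$ be the closed ball of small radius $\eta\leq 1$ around $0$, and put
$$F_t=B\cap f^{-1}(t)\quad\text{and}\quad Y_t=B\cap f^{-1}\big([0,t]\big).$$
We choose $\eta$ so that $0$ is the only critical point of $f$ in $B$, and $F_0$ is contractible and transverse to $\partial B$, see \cite{Milnor}. For $0<t\ll 1$, the set $Y_t$ deformation retracts onto $F_0$. The boundary map thus gives an isomorphism
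$$H_n(Y_t,F_t;\Z)\simeq\widetilde{H}_{n-1}(F_t;\Z).$$

Let $\gamma_t\in H_n(Y_t,F_t;\Z)$ be a locally constant family of classes, and let $\omega$ be a holomorphic $n$-form near $B$. Since $\omega$ is closed and restricts to zero on $F_t$, the integral $I(t)=\int_{\gamma_t}\omega$ is well defined. Its derivative has an expansion
$$I'(t)=\int_{\partial\gamma_t}\frac{\omega}{df}=\sum_{\beta,k}c_{\beta,k}\,t^{\beta-1}(\log t)^k.$$
By Malgrange's results \cite{Mal74}, \cite{Mal75} (see also \cite[Chapter~13]{AGZV}), $\alpha$ is the smallest $\beta$ that occurs for some $\gamma_t$ and some germ $\omega$. After decreasing $\eta$, we may thus fix $\gamma_t$, $\omega$, and $c_0>0$ with
\begin{equation}\label{eq_period}
\Big|\int_{\gamma_t}\omega\Big|\geq c_0t^{\alpha}\quad\text{for}\quad 0<t\ll 1.
\end{equation}
This is the only property of the minimal exponent used in the proofs of the theorems.

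We will use the standard tools of semialgebraic geometry in \cite{BCR}: cell decomposition, semialgebraic choice, triangulation, and Hardt's triviality theorem. Stokes' formula holds for semialgebraic chains \cite{Paw85}, so $I(t)$ can be computed on any semialgebraic representative of $\gamma_t$. We also need Puiseux's theorem with parameters \cite{Paw84}, in the following form. Given finitely many bounded semialgebraic functions $\varphi(t,u)$ on $(0,t_0)\times(0,1)^n$, there are an integer $e\geq 1$ and a nonempty open cube $U\subseteq(0,1)^n$ such that each $\varphi(\tau^e,u)$ extends real analytically to a neighborhood of $\{0\}\times U$.

\section{Formal polydiscs and Milnor numbers}

Let $A=\C[[\tau,u_1,\ldots,u_r]]$, with $r\geq n$, and let $q=(q_1,\ldots,q_n)\in A^n$ vanish at the origin. We denote by $I_k(M)$ the ideal generated by the $k\times k$ minors of a matrix $M$. We call $q$ a \emph{formal polydisc} if each $I_k(\partial q/\partial u)$ is either zero or generated by a power of $\tau$.

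Suppose that $M$ is a matrix over $A$ with this property and that $I_1(M)=(\tau^d)$. Since $A$ is local, some entry of $M$ is $\tau^d$ times a unit. Hence $M$ is equivalent to a block diagonal matrix with blocks $M'$ and $\tau^d$. The entries of $M'$ are divisible by $\tau^d$, so
\begin{equation}\label{eq_minors}
I_k(M)=I_k(M')+\tau^dI_{k-1}(M')=\tau^dI_{k-1}(M').
\end{equation}
By induction, $\partial q/\partial u$ is equivalent to a diagonal $n\times r$ matrix with entries $\tau^{d_1},\ldots,\tau^{d_n}$, where $\infty\geq d_1\geq\ldots\geq d_n\geq 0$ and $\tau^\infty=0$. We call the $d_i=d_i(q)$ the \emph{exponents} of $q$. They are also the exponents of the elementary divisors of $(\partial q/\partial u)\vert_{u=0}$ over $\C[[\tau]]$.

\begin{rmk}\label{rmk_exponents}
Let $b$ be a positive integer.
\begin{enumerate}
\item[i)] If $q$ and $q'$ are formal polydiscs with $q\equiv q'\bmod\tau^b$, then for every $i$ we have $\min\{d_i(q),b\}=\min\{d_i(q'),b\}$.
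\item[ii)] If $z=(z_1,\ldots,z_n)$ are new parameters, then $q+\tau^bz$ is a formal polydisc with exponents $\min\{d_i(q),b\}$.
\end{enumerate}
Both assertions follow from the diagonal form of the Jacobian matrix.
\end{rmk}

For the sake of induction, we state the next result for deformations of $f$.

\begin{prop}\label{prop_Milnor}
Let $G\in\C[[\tau,x_1,\ldots,x_n]]$ be such that $g=G(0,x)$ is a polynomial with an isolated singularity at $0$. Let $b\geq 1$, and let $q$ be a formal polydisc with finite exponents $d_i$, such that $\frac{\partial G}{\partial x_i}(\tau,q)\in(\tau^b)$ for all $i$. Then
$$\mu^{(j)}(g)\cdot d_1\cdots d_j\geq b^j\quad\text{for}\quad 1\leq j\leq n.$$
\end{prop}

\begin{proof}
We first treat the case $j=n$. Let $R=\C[[\tau,x]]$, and let $I\subseteq R$ be generated by $\tau^b$ and the $\partial G/\partial x_i$. These elements form a regular sequence and $R/I$ has length $b\mu$, where $\mu=\mu^{(n)}(g)$. Therefore
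\begin{equation}\label{eq_length}
\dim_\C R/I^N=b\mu\binom{N+n}{n+1}.
\end{equation}
Substituting $x=q$ gives a homomorphism $R/I^N\to A/(\tau^{bN})$.

After an affine change of the $x_i$ and a linear change of the $u_i$, both over $\C[[\tau]]$, we have
$$q_i\equiv\tau^{d_i}u_i\quad\bmod\ (u_1,\ldots,u_r)^2.$$
We claim that the monomials $\tau^ax^\beta$ with $a+\sum_id_i\beta_i<bN$ have linearly independent images in $A/(\tau^{bN})$. Indeed, let $\sum c_{a,\beta}\tau^ax^\beta$ be a nonzero linear combination of these, and let $k$ be the least value of $|\beta|$ that occurs in it. The component of degree $k$ in $u$ of its image is
$$\sum_{|\beta|=k}c_{a,\beta}\,\tau^{a+\sum_id_i\beta_i}u^\beta,$$
which is nonzero modulo $\tau^{bN}$. This proves the claim. By (\ref{eq_length}) there are only finitely many such monomials, so all $d_i$ are positive. Their number is then asymptotic to
$$\frac{(bN)^{n+1}}{(n+1)!\,d_1\cdots d_n}.$$
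Comparing with (\ref{eq_length}) as $N\to\infty$, we get $\mu\cdot d_1\cdots d_n\geq b^n$.

Suppose now that $j<n$; we argue by induction on $n$. Put $d=d_n$. If $\ell$ is a general linear form on $\C^n$, then some partial derivative of $\ell(q)$ with respect to the $u_i$ is $\tau^d$ times a unit. Moreover, $g\vert_{\ell=0}$ has an isolated singularity, with the same $\mu^{(j)}$ as $g$. We choose linear coordinates with $\ell=x_n$.

All $\partial q_n/\partial u_i$ are divisible by $\tau^d$, hence
$$q_n=h(\tau)+\tau^dv(\tau,u),\quad\text{with}\quad v(\tau,0)=0.$$
Since some $\partial v/\partial u_i$ is a unit, we may change the parameters $u$ and assume that $v=u_r$. The last row of $\partial q/\partial u$ is then $(0,\ldots,0,\tau^d)$, and (\ref{eq_minors}) holds with
$$M'=\partial(q_1,\ldots,q_{n-1})/\partial(u_1,\ldots,u_{r-1}).$$
It follows that $q'=(q_1,\ldots,q_{n-1})\vert_{u_r=0}$ is a formal polydisc with exponents $d_1,\ldots,d_{n-1}$. We conclude by applying the inductive hypothesis to $q'$ and $G\big(\tau,x_1,\ldots,x_{n-1},h(\tau)\big)$.
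\end{proof}

\section{Polydiscs from vanishing cycles}

We keep the notation of Section~2 and fix a nonempty finite set $S\subseteq\Q\cap(0,1)$. Let $W_t$ be the set of those $x\in Y_t$ such that for every $s\in S$ there is $p\in B$ with
\begin{equation}\label{eq_W}
|x-p|\leq t^s\quad\text{and}\quad|\nabla f(p)|\leq t^{1-s}.
\end{equation}
The $W_t$ form a semialgebraic family of compact sets. We begin by showing that they carry the vanishing homology.

\begin{lem}\label{lem_flow}
For $0<t\ll 1$, the map $H_n(W_t,W_t\cap F_t;\Z)\to H_n(Y_t,F_t;\Z)$ is surjective.
\end{lem}

\begin{proof}
Let $\Delta\subseteq\C$ be a small disc around $0$. Using a partition of unity, we choose a smooth vector field $\xi$ on $\big(B\cap f^{-1}(\Delta)\big)\smallsetminus\{0\}$ that is tangent to $\partial B$, satisfies $df(\xi)=1$, and is given by $\overline{\nabla f}/|\nabla f|^2$ for $|x|\leq\eta/2$. Its flow defines an open embedding
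$$\Phi\colon\big(F_0\smallsetminus\{0\}\big)\times[0,t]\longrightarrow Y_t,\quad\text{with}\quad f\big(\Phi(y,r)\big)=r.$$
Choose $0<\rho<\eta/4$, depending on $t$, such that $|\nabla f(y)|\leq t$ for $|y|<\rho$. Let $V$ be the image of $\Phi$, and let $N$ be the complement in $Y_t$ of the compact set $\Phi\big(\{|y|\geq\rho\}\times[0,t]\big)$. The open sets $N$ and $V$ cover $Y_t$. Both $V$ and $N\cap V$ deformation retract onto their intersections with $F_t$. The relative Mayer--Vietoris sequence thus gives
$$H_n(N,N\cap F_t;\Z)\simeq H_n(Y_t,F_t;\Z),$$
and it is enough to show that $N\subseteq W_t$.

Let $x\in N$; we may assume that $x\neq 0$. The backward trajectory of $x$ in $Y_t$ contains a point $y$ with $|y|<\rho$. Otherwise it would stay in a compact set avoiding $0$ and would reach $F_0$ at a point of norm at least $\rho$, contrary to $x\in N$. Let $L$ be the arc of this trajectory from $y$ to $x$. The speed of $\xi$ is bounded on the shell $\eta/4\leq|z|\leq\eta/2$ and $L$ is traversed in time at most $t$. For small $t$, it follows that $L$ lies in the ball of radius $\eta/2$. There we have $|\xi|=1/|\nabla f|$, hence
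$$\int_L|\nabla f|\,|dz|=f(x)-f(y)\leq t.$$

Let $s\in S$. If $L$ has length less than $t^s$, then $p=y$ satisfies (\ref{eq_W}). Otherwise, the mean value of $|\nabla f|$ on the subarc of length $t^s$ ending at $x$ is at most $t^{1-s}$, and some point $p$ of this subarc satisfies (\ref{eq_W}).
\end{proof}

The next lemma finds a curved box inside a semialgebraic set, with almost no loss of volume.

\begin{lem}\label{lem_box}
Let $(E_t)_{0<t<t_0}$ be a semialgebraic family of subsets of a bounded cube in $\R^k$. Suppose that $\beta\in\R$ and $c>0$ are such that $\vol(E_t)\geq ct^\beta$ for a sequence of values of $t$ tending to $0$. For every $\epsilon>0$, there are positive rational numbers $a_1,\ldots,a_k$, with $\sum_ia_i\leq\beta+\epsilon$, and semialgebraic functions $g_i(t,y_1,\ldots,y_{i-1})$ such that for all small $t$ we have
$$\{y\in\R^k\mid g_i<y_i<g_i+t^{a_i}\ \text{for}\ 1\leq i\leq k\}\subseteq E_t.$$
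\end{lem}

\begin{proof}
We use induction on $k$. If $k=0$, then the hypothesis gives $\beta\geq 0$, and by semialgebraicity $E_t$ is nonempty for all small $t$.

Let $k\geq 1$. The fiber of $E_t$ over $y'\in\R^{k-1}$ is a union of a bounded number of points and intervals. Let $\lambda_t(y')$ be the length of the longest one (zero for an empty fiber). Choose a rational $\delta\in(0,\epsilon)$ and a positive integer $J$ with $J\delta>\beta$, and put $E_{t,j}=\{y'\mid\lambda_t(y')\geq t^{j\delta}\}$. By Fubini's theorem, there is $C>0$ with
$$\vol(E_t)\leq Ct^{J\delta}+C\sum_{j=1}^Jt^{(j-1)\delta}\vol(E_{t,j}).$$
Hence there are $j$ and $c'>0$ such that $\vol(E_{t,j})\geq c't^{\beta-(j-1)\delta}$ along a subsequence. We apply the inductive hypothesis to $(E_{t,j})_t$, with $\epsilon-\delta$ in place of $\epsilon$. We then take $a_k=j\delta$ and let $g_k$ be the left endpoint of the first longest interval in the fiber.
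\end{proof}

We can now produce the polydiscs. It is essential for us that the same $x$ works for all $s\in S$.

\begin{prop}\label{prop_polydisc}
For every $\epsilon>0$, there are an integer $e\geq 1$ with $eS\subseteq\Z$ and formal polydiscs $x$ and $p_s$, for $s\in S$, given by convergent series in $\tau,u_1,\ldots,u_n$, such that:
\begin{enumerate}
\item[i)] $d_1(x)+\ldots+d_n(x)\leq e(\alpha+\epsilon)$.
\item[ii)] $x\equiv p_s\bmod\tau^{es}$ and $\nabla f(p_s)\equiv 0\bmod\tau^{e(1-s)}$ for all $s\in S$.
\item[iii)] $f(x)\equiv 0\bmod\tau^e$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in three steps.

\noindent{\bf Step 1}. By Hardt's theorem, the family of triples $(Y_t,W_t,F_t)$ is semialgebraically trivial over some interval $(0,t_0)$. We triangulate one triple and transport the triangulation to the others. By Lemma~\ref{lem_flow}, the class $\gamma_t$ in (\ref{eq_period}) is represented by a combination of $n$-simplices in $W_t$, with coefficients independent of $t$. Since $\omega$ is a bounded multiple of $dx$, one of these families of simplices $\sigma_t$ satisfies
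$$\int_{\sigma_t}|dx|\geq c_1t^\alpha$$
for some $c_1>0$ and a sequence of values of $t$ tending to $0$.

At each smooth point of $\sigma_t$, choose a real coordinate $n$-plane in $\C^n=\R^{2n}$ onto which the tangent space projects with the largest Jacobian. By cell decomposition, $\sigma_t$ is then, up to a set of smaller dimension, a finite union of graphs over such planes with uniformly bounded derivatives, and these graphs form semialgebraic families. One of them gives semialgebraic families of open sets $A_t\subseteq[-1,1]^n$ and of $C^1$ maps $\psi_t\colon A_t\to W_t$ with the following properties. The function $D_t=|\det(\partial\psi_t/\partial y)|$, where the determinant is that of a complex $n\times n$ matrix, is uniformly bounded. Moreover, $\int_{A_t}D_t\geq c_2t^\alpha$ along a subsequence, for some $c_2>0$.

\noindent{\bf Step 2}. We apply Lemma~\ref{lem_box} to the sets
$$E_t=\{(y,z)\in A_t\times\R\mid 0<z<D_t(y)\}\subseteq\R^{n+1}.$$
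For $u\in(0,1)^n$, define $y(t,u)\in A_t$ recursively by $y_i=g_i(t,y_1,\ldots,y_{i-1})+t^{a_i}u_i$, and put $x(t,u)=\psi_t\big(y(t,u)\big)\in W_t$. We have $D_t\big(y(t,u)\big)\geq t^{a_{n+1}}$. On a dense open set of pairs $(t,u)$ the matrix $\partial y/\partial u$ exists and is triangular, with diagonal entries $t^{a_i}$. On that set we thus have
\begin{equation}\label{eq_det}
|\det(\partial x/\partial u)|\geq t^{a_1+\ldots+a_{n+1}}\geq t^{\alpha+\epsilon}.
\end{equation}
For each $s\in S$, we choose a semialgebraic map $p_s(t,u)\in B$ that satisfies (\ref{eq_W}) with respect to $x(t,u)$.

\noindent{\bf Step 3}. By Puiseux's theorem with parameters, after putting $t=\tau^e$ the maps $x$ and $p_s$ extend real analytically to a neighborhood of $\{0\}\times U$, for some open cube $U$. We may assume that $eS\subseteq\Z$. We expand these maps in powers of $\tau$, with coefficients that are complex-valued analytic functions on $U$. The inequalities (\ref{eq_W}) and $|f(x)|\leq t$ give the congruences in ii) and iii). By (\ref{eq_det}), the order in $\tau$ of $\det(\partial x/\partial u)$ is at most $e(\alpha+\epsilon)$. The point $x(0,u)=p_s(0,u)\in B$ is a critical point of $f$, hence it is $0$.

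For each of the finitely many minors of $\partial x/\partial u$ and of the $\partial p_s/\partial u$ that does not vanish identically, the leading coefficient in $\tau$ is nonzero on a dense open subset of $U$. We choose $u_0\in U$ at which all these coefficients are nonzero. The Taylor series of $x$ and $p_s$ at $(0,u_0)$ are then formal polydiscs with the required properties.
\end{proof}

\section{Proof of the main inequality}

We first construct the weights.

\begin{proof}[Proof of Theorem~\ref{thm_weights}]
Let $S\subseteq\Q\cap(0,\frac{1}{2}]$ be a finite set containing $\frac{1}{2}$, and let $\epsilon>0$. With the notation of Proposition~\ref{prop_polydisc}, put
$$v_i=\min\{d_i(x)/e,\,1/2\}.$$
Then $\frac{1}{2}\geq v_1\geq\ldots\geq v_n\geq 0$ and $\sum_iv_i\leq\alpha+\epsilon$. We claim that for $k\leq j$ and $s\in S$ we have
\begin{equation}\label{eq_finite}
\mu^{(j)}\cdot v_k\cdots v_j\geq(1-s)^{j-k+1}\quad\text{if}\quad v_k<s\quad\text{or}\quad s=\tfrac{1}{2}.
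\end{equation}

To see this, let $b=e(1-s)$, so that $b\geq es$, and consider $q=p_s+\tau^bz$. By Remark~\ref{rmk_exponents}, this is a formal polydisc with $d_i(q)\leq b$ and
$$\min\{d_i(q),es\}=\min\{d_i(x),es\}\quad\text{for all}\quad i.$$
Under either hypothesis in (\ref{eq_finite}), it follows that $d_i(q)=ev_i$ for $i\geq k$. Since $\nabla f(q)\equiv\nabla f(p_s)\equiv 0\bmod\tau^b$, Proposition~\ref{prop_Milnor} applies with $G=f$ and gives
$$b^j\leq\mu^{(j)}\cdot d_1(q)\cdots d_j(q)\leq\mu^{(j)}\cdot b^{k-1}\prod_{i=k}^j(ev_i).$$
This is (\ref{eq_finite}).

We now take an increasing sequence of sets $S$ with union $\Q\cap(0,\frac{1}{2}]$, and let $\epsilon$ tend to $0$. After passing to a subsequence, the corresponding vectors $(v_i)$ converge to a vector $(w_i)$, with $\frac{1}{2}\geq w_1\geq\ldots\geq w_n\geq 0$ and $\sum_iw_i\leq\alpha$. If $w_k=\frac{1}{2}$, we pass to the limit in (\ref{eq_finite}) with $s=\frac{1}{2}$. If $w_k<\frac{1}{2}$, we pass to the limit with a fixed rational $s\in(w_k,\frac{1}{2})$ and then let $s$ tend to $w_k$. In both cases we obtain
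$$\mu^{(j)}\cdot w_k\cdots w_j\geq(1-w_k)^{j-k+1}.$$
In particular, all $w_i$ are positive, and (\ref{eq_weights}) holds.
\end{proof}

In order to combine the inequalities (\ref{eq_weights}) for different $k$ and $j$, we need an elementary estimate. We write $a_+=\max\{a,0\}$.

\begin{lem}\label{lem_numerical}
If $m\geq 1$ and $r=1/(1+\sqrt{m})$, then for every $w>0$ we have
$$w+(r^2-w^2)_+\log\frac{1-r}{w}\geq r^2(1+\log m).$$
\end{lem}

\begin{proof}
If $w\geq r$, then $w\geq r^2(1+\sqrt{m})\geq r^2(1+\log m)$. Suppose that $w<r$, and put $z=w/r\in(0,1)$ and $y=z\sqrt{m}$. We have
$$w/r^2=y+z,\quad(1-r)/w=y/z^2,\quad\text{and}\quad m=y^2/z^2.$$
After dividing by $r^2$, the assertion becomes
$$\big(y-1-(1+z^2)\log y\big)+z+2z^2\log z\geq 0.$$
As a function of $y>0$, the expression in parentheses is smallest at $y=1+z^2$. Since $(1+a)\log(1+a)\leq a+a^2/2$ for $a\geq 0$, its value there is at least $-z^4/2$. It is thus enough to show that
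$$1+2z\log z-z^3/2\geq 0.$$
For $z\leq 0.8$, this follows from $2z\log z>-0.74$ and $z^3/2\leq 0.256$. For $z\geq 0.8$, it follows from $2z\log z\geq 2(z-1)\geq-0.4$ and $z^3/2\leq 0.5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $w_1,\ldots,w_n$ be as in Theorem~\ref{thm_weights}, and put $r_i=1/(1+\sqrt{m_i})$. By (\ref{eq_convex}), we have $\frac{1}{2}\geq r_1\geq\ldots\geq r_n$. Fix $s>0$. The indices $i$ with $s<r_i$ form a set $\{1,\ldots,j\}$, for some $j\geq 0$. Those with $w_i<s<r_i$ form a set that is either empty or equal to $\{k,\ldots,j\}$, for some $k\leq j$. In the latter case $1-w_k>1-s>1-r_i$ for $k\leq i\leq j$. Using (\ref{eq_weights}), or just $\mu^{(j)}\geq 1$ in the former case, we get
$$\sum_{i:\,s<r_i}\log m_i=\log\mu^{(j)}\geq\sum_{i:\,w_i<s<r_i}\log\frac{1-r_i}{w_i}.$$
We multiply by $2s$ and integrate over $s>0$. Together with Lemma~\ref{lem_numerical}, this gives
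$$\sum_{i=1}^nr_i^2\log m_i\geq\sum_{i=1}^n(r_i^2-w_i^2)_+\log\frac{1-r_i}{w_i}\geq\sum_{i=1}^n\big(r_i^2(1+\log m_i)-w_i\big).$$
Therefore $\sum_ir_i^2\leq\sum_iw_i\leq\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
By (\ref{eq_convex}) we have $m_i\geq d-1$, hence $1+\sqrt{m_i}\geq\sqrt{d}$ and
$$\frac{1+m_i}{(1+\sqrt{m_i})^2}=1-\frac{2\sqrt{m_i}}{(1+\sqrt{m_i})^2}\geq 1-\frac{2}{\sqrt{d}}.$$
The assertion now follows from Theorem~\ref{thm_main}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm_main} also gives a bound for non-isolated singularities. If the singular locus of $f$ has codimension $c$ in $X$ at $P$, then a general $c$-dimensional section through $P$ has an isolated singularity, so $m_1,\ldots,m_c$ are defined. By the restriction theorem \cite[Theorem~E(1)]{MP}, we obtain $\widetilde{\alpha}_P(f)\geq\sum_{i=1}^c(1+\sqrt{m_i})^{-2}$.
\end{rmk}

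\begin{eg}\label{eg_main}
Fix integers $n\geq 3$ and $K\geq 2$, and let $d$ tend to infinity. Let $f=f_d+f_{Kd}$, where $f_d$ is a general form of degree $d$ in the ideal $(x_1,x_2)^2$ and $f_{Kd}$ is a general form of degree $Kd$. The restriction of $f$ to a general $j$-plane, with $j\geq 2$, is a general polynomial of the same shape. The region under its Newton diagram is the union of the simplex $\{|a|<d\}$ and a subset of $\{a_1+a_2<2,\ |a|<Kd\}$. Kouchnirenko's formula \cite{Kou} thus gives $\mu^{(j)}=d^j+O(d^{j-1})$, and the bound in Theorem~\ref{thm_main} is asymptotic to $n/d$. This is optimal, since $\widetilde{\alpha}_0(f)\leq n/d$ by \cite[Theorem~E(3)]{MP}.

On the other hand, $\nabla f$ vanishes to order at least $Kd-1$ on every line through $0$ in $\{x_1=x_2=0\}$, so $\theta_j\geq Kd-1$ for $j\geq 3$. The bound (\ref{eq_Teissier}) is therefore at most $\big(2+\frac{n-2}{K}\big)/d$. The bound (\ref{eq_half}) is asymptotic to $n/(2d)$.
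\end{eg}

\section{An integrability criterion}

The polydiscs in Proposition~\ref{prop_polydisc} were extracted from real cycles. Since they are given by convergent series, they can also be evaluated at complex parameters, and this is all that we need for the last theorem.

\begin{proof}[Proof of Theorem~\ref{thm_integrability}]
Fix $\epsilon>0$ and an integer $k\geq 2$, and apply Proposition~\ref{prop_polydisc} with $S=\{\frac{1}{k},\ldots,\frac{k-1}{k}\}$. Let $U$ be a small closed polydisc around $0$ in $\C^n$. For small $t=\tau^e$, with $\tau>0$, put $Z_t=x(\tau,U)$. These sets shrink to $0$ with $t$.

On $U$ we have $|\det(\partial x/\partial u)|\geq c_1t^{\alpha+\epsilon}$, for some $c_1>0$. In particular, the fibers of $x(\tau,\cdot)$ on $U$ are finite. Their cardinality is bounded independently of $\tau$, since they belong to a compact subanalytic family (see \cite[Theorem~3.14]{BM}). Therefore the Lebesgue measure of $Z_t$ is at least $c_2t^{2(\alpha+\epsilon)}$, for some $c_2>0$.

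By the congruences in Proposition~\ref{prop_polydisc}, there is $C\geq 1$ such that every $y\in Z_t$ satisfies $|f(y)|\leq Ct$ and, for each $s\in S$, lies within distance $Ct^s$ of a point where $|\nabla f|\leq Ct^{1-s}$. We claim that $M_f(y)=O(t^{1-1/k})$ uniformly on $Z_t$. Let $0<r\leq 1$. If $r<Ct^{1-1/k}$, we only use that $\nabla f$ is bounded near $0$. Otherwise, let $s$ be the smallest element of $S$ with $Ct^s\leq r$. Then $r\leq Ct^{s-1/k}$, and thus
$$r\cdot\min_{|p-y|\leq r}|\nabla f(p)|\leq C^2t^{1-1/k}.$$
This proves the claim. It follows that for some $c_3>0$ we have
$$\int_{Z_t}(|f|+M_f)^{-2c}\geq c_3\,t^{2(\alpha+\epsilon)-2c(1-1/k)}.$$
By hypothesis, the left-hand side stays bounded as $t\to 0$, hence $c(1-1/k)\leq\alpha+\epsilon$. We conclude by letting $k\to\infty$ and $\epsilon\to 0$.
\end{proof}

\begin{rmk}
Taking $r$ to be a small multiple of $|\nabla f(x)|$ shows that near $0$ the function $M_f$ is bounded below by a positive multiple of $|\nabla f|^2$. Theorem~\ref{thm_integrability} thus implies that $\widetilde{\alpha}_0(f)\geq\lct_0\big((f)+J_f^2\big)$. If $f=x_1^{a_1}+\ldots+x_n^{a_n}$, then taking $r=|x_i|/2$ shows that $M_f$ is bounded below by a positive multiple of $\sum_i|x_i|^{a_i}$. In this case the hypothesis of the theorem holds for every $c<\sum_i1/a_i=\widetilde{\alpha}_0(f)$.
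\end{rmk}

\begin{thebibliography}{dFEM}

\bibitem[AGZV]{AGZV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[BM]{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BP]{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CKM]{CKM} R.~Cluckers, J.~Koll\'ar, and M.~Musta\c{t}\u{a}, \emph{The log canonical threshold and rational singularities}, preprint, 2022.

\bibitem[dFEM]{dFEM} T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[DP]{DP} J.-P. Demailly and H.~H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. \textbf{212} (2014), 1--9.

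\bibitem[DM]{DM} B.~Dirks and M.~Musta\c{t}\u{a}, \emph{Minimal exponents of hyperplane sections: a conjecture of Teissier}, arXiv:2008.10345.

\bibitem[EM]{EM} E.~Elduque and M.~Musta\c{t}\u{a}, \emph{On a conjecture of Teissier: the case of log canonical thresholds}, arXiv:2005.03803.

\bibitem[GLS]{GLS} G.-M. Greuel, C.~Lossen, and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[Kou]{Kou} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[Loe]{Loeser} F.~Loeser, \emph{Exposant d'Arnold et sections planes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 485--488.

\bibitem[\L oj]{Loj} S.~\L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, Les \'equations aux d\'eriv\'ees partielles, CNRS, 1963, 87--89.

\bibitem[Mal74]{Mal74} B.~Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 405--430.

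\bibitem[Mal75]{Mal75} B.~Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. \textbf{459}, Springer, 1975, 98--119.

\bibitem[Mil]{Milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton Univ. Press, 1968.

\bibitem[MO]{MO} J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.

\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[Paw84]{Paw84} W.~Paw\l ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 555--560.

\bibitem[Paw85]{Paw85} W.~Paw\l ucki, \emph{Quasi-regular boundary and Stokes' formula for a sub-analytic leaf}, Lecture Notes in Math. \textbf{1165}, Springer, 1985, 235--252.

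\bibitem[RS]{RS} D.~Rees and R.~Y. Sharp, \emph{On a theorem of B.~Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. (2) \textbf{18} (1978), 449--463.

\bibitem[Svo]{Svoray} Y.~Svoray, \emph{Bounds on the $F$-pure threshold of isolated hypersurface singularities}, arXiv:2606.04014.

\bibitem[Tei73]{Tei73} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem[Tei77a]{Tei77} B.~Teissier, \emph{Vari\'et\'es polaires I}, Invent. Math. \textbf{40} (1977), 267--292.

\bibitem[Tei77b]{TeiM} B.~Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, Ann. of Math. (2) \textbf{106} (1977), 38--44.

\bibitem[Tei80]{Tei80} B.~Teissier, \emph{Poly\`edre de Newton jacobien et \'equisingularit\'e}, Seminar on Singularities (Paris, 1976/1977), Publ. Math. Univ. Paris VII \textbf{7} (1980), 193--221.

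\end{thebibliography}

\end{document}
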